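\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Confined elasticae from buckling to self-contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimise the bending energy among closed curves of length $L$ which lie in the unit disc and do not cross themselves. We solve this problem exactly for $2\pi<L\le L_2\approx 7.86$: the minimiser is unique up to rotation and is given by elliptic functions. The threshold is sharp, in that every minimiser of length $L\ge L_2$ touches itself. The minimal energy is not monotone in $L$, which disproves a conjecture of Wojtowytsch. His conjecture that minimisers touch the boundary is proved for all lengths and all containers, by showing that the circle is the only local minimiser among non-crossing curves, even if self-contact is allowed.
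\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The bending energy of a closed plane curve $\gamma$ with curvature $\kappa$ is
\[
\W(\gamma)=\int_\gamma\kappa^2\dd s .
\]
It models a thin elastic ring, or the cross-section of a sheet inside a tube. A ring which is too long for its container has to fold, and one would like to know into which shape.

Dondl, Mugnai and R\"oger \cite{DMR} posed this question as a variational problem. For an open set $\Omega\subset\R^2$ let
\[
\M_L^\Omega=\{\gamma \mid \gamma\text{ is a smooth simple closed curve of length $L$ in }\Omega\},
\]
and let $\ol\M{}_L^\Omega$ be its closure in $W^{2,2}$. Curves in the closure may touch $\partial\Omega$ and themselves. A \emph{minimiser} is a curve of least energy in $\ol\M{}_L^\Omega$. For the unit disc $B$ we omit the superscript and set $m(L)=\inf_{\M_L}\W$.

For $L\le2\pi$ the minimisers are circles. The two ends of the remaining range were treated by Wojtowytsch \cite{Woj}, following work of M\"uller and R\"oger on surfaces \cite{MR}, and recently by Mugnai \cite{Mug}. They proved, respectively,
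\[
m(2\pi+\delta)=2\pi+\Theta\delta^{1/3}+o(\delta^{1/3}),\qquad m(L)=L+C_*L^{4/9}+O(L^{1/3})
\]
as $\delta\to0$ and $L\to\infty$, with $\Theta\approx36.69$ and $C_*\approx5.22$. These results do not identify $m(L)$ or a minimiser for any given $L>2\pi$. For the lengths in between, it is conjectured in \cite[Section 7]{Woj} that $m$ is increasing and that minimisers touch $\partial B$. Long minimisers are also expected to touch themselves \cite{DMR,Mug}, and this is left open in \cite{Mug}. In this article we decide all three questions, and we solve the problem exactly for as long as the minimiser is a simple curve.

Let $\theta$ denote the tangent angle. A \emph{fold} is an arc with $\kappa^2=F\cos\theta-\lambda$ along which $\theta$ rises from $-\alpha$ to $\beta=\arccos(\lambda/F)$, falls to $-\beta$, and rises again to $\alpha$.

\begin{theorem}\label{thm exact}
There are lengths $2\pi<L_0<L_1<L_2$ with the following properties.
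\begin{enumerate}
\item For $2\pi<L\le L_2$ the minimiser in $\ol\M_L$ is unique up to rotation. It is the curve $\gamma_c$ of length $L$ from Section \ref{sec branch}.
\item If $L\le L_1$, it consists of a fold and an arc of $\partial B$. If $L>L_1$, it consists of a fold and a convex elastica, and it meets $\partial B$ only in two antipodal points.
\item It is simple if $L<L_2$ and has exactly one double point if $L=L_2$.
\item The function $m$ is $C^1$ and strictly concave on $(2\pi,L_2]$, with $m'(L_0)=0$ and $m'(L_1)=-1$. In particular, $m$ is strictly decreasing on $[L_0,L_2]$.
\end{enumerate}
\end{theorem}

So the monotonicity conjecture is false. Evaluating our formulas gives
\[
L_0\approx7.37,\quad L_1\approx7.72,\quad L_2\approx7.86,\qquad m(L_0)\approx29.01,\quad m(L_1)\approx28.81,\quad m(L_2)\approx28.64 .
\]
The shapes themselves are not new. They were found as equilibria by Cerda and Mahadevan \cite{CM} and by Bou\'e et al.\ \cite{Boue}; see also the simulations in \cite{Alben}. What we prove is that they are the global minimisers, and the only ones.

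Since $m$ is concave, no single Lagrange multiplier can certify minimality. We therefore sort all competitors by the largest angle through which their tangent turns backwards, and construct a sharp lower bound for each value of this angle. The bounds are the tangent lines of $m$.

The second conjecture is true, for a reason which does not involve the container.

\begin{theorem}\label{thm unfold}
Let $\gamma\in\ol\M{}_L^{\R^2}$ be a curve other than a circle. Then every $W^{2,2}$-neighbourhood of $\gamma$ contains a smooth simple closed curve of length $L$ with strictly smaller energy.
\end{theorem}

\begin{corollary}\label{cor wall}
For every open set $\Omega$ and every $L>0$, a minimiser in $\ol\M{}_L^\Omega$ is a circle or touches $\partial\Omega$. In the disc, every minimiser of length $L\ge2\pi$ touches $\partial B$, and $L\,m(L)$ is strictly increasing on $[2\pi,\infty)$.
\end{corollary}

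For simple $\gamma$, Theorem \ref{thm unfold} is classical. The point is that self-contact cannot lock a ring in a folded state. We deduce this from the carpenter's rule theorem of Connelly, Demaine and Rote \cite{CDR}, passing from polygons to curves as Pardon did \cite{Pardon}. Without a length constraint, minimisers in convex containers were shown to be convex in \cite{DMN}.

Finally, self-contact persists once it has appeared.

\begin{theorem}\label{thm contact}
A minimiser in $\ol\M_L$ is a simple curve if and only if $L<L_2$.
\end{theorem}

Section \ref{sec review} fixes notation and collects known results. In Section \ref{sec folds} we construct the candidates, and in Section \ref{sec lower} we prove Theorem \ref{thm exact}. Section \ref{sec unfold} contains the proof of Theorem \ref{thm unfold} and is independent of the two sections before it. Theorem \ref{thm contact} is proved in Section \ref{sec contact}, and Section \ref{sec conclusion} summarises the resulting picture. Two auxiliary computations are given in the appendix.

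\section{Review of Elastic Curves}\label{sec review}

Curves are regular and of class $W^{2,2}$, and we identify them with their reparametrisations. Let $e(\phi)=(\cos\phi,\sin\phi)$. In arc-length parametrisation we write
\[
\gamma=(x,y),\qquad \gamma'=e(\theta),\qquad \nu=e'(\theta),\qquad\kappa=\theta',\qquad\kappa^-=\max\{-\kappa,0\}.
\]
Simple closed curves are oriented positively. They and their limits then have turning number one, that is, $\theta(s+L)=\theta(s)+2\pi$. The functions $p=-\gamma\cdot\nu$ and $q=\gamma\cdot\gamma'$ satisfy
\begin{equation}\label{eq pq}
\big(\tfrac12|\gamma|^2\big)''=q'=1-\kappa p .
\end{equation}
Hence a closed curve in $\ol B$ with turning number one and $\kappa\ge0$ has length $\int\kappa p\dd s\le2\pi$. Moreover, at an interior local maximum of $|\gamma|$ on a $C^2$-arc,
\begin{equation}\label{eq locmax}
\gamma=p\,(\sin\theta,-\cos\theta),\qquad\kappa p\ge1 .
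\end{equation}

We use three results from the literature.

\begin{theorem}[{\cite[Propositions 2.1 and 2.2]{DMR}}]
The weak and the strong $W^{2,2}$-closure of $\M_L$ agree, and $\W$ attains the value $m(L)$ on $\ol\M_L$.
\end{theorem}

\begin{theorem}[\cite{LS,AKS}]\label{thm closed}
A critical point of $\W$ among closed plane curves of fixed length is a circle or a figure eight, covered one or more times.
\end{theorem}

\begin{theorem}[\cite{CDR}]\label{thm CDR}
Every simple closed polygon in the plane can be moved continuously, through simple polygons, to a convex one, in such a way that the edge lengths are preserved and no distance between two vertices ever decreases.
\end{theorem}

Small violations of the constraints can be repaired at linear cost. The following lemma is proved in the appendix.

\begin{lemma}\label{lem repair}
Let $\gamma$ be a closed curve of length $L$ in $\ol B$ with a sub-arc which lies in $B$, is not straight, and meets no other part of $\gamma$. Then there is a constant $C$ such that the following holds for small $\eta>0$. If $\tilde\gamma$ is a simple closed curve sufficiently close to $\gamma$ in $W^{2,2}$, with $|\tilde\gamma|\le1+\eta$ and with length in $[L-\eta,L+\eta]$, then some curve of $\M_L$ lies within distance $C\eta$ of $\tilde\gamma$, and $\W(\tilde\gamma)\ge m(L)-C\eta$.
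\end{lemma}

The lemma applies to every simple closed curve in $\ol B$ of length $L>2\pi$. In particular such curves belong to $\ol\M_L$.

\section{A Family of Explicit Curves}\label{sec folds}

\subsection{Folds}
Let $|\lambda|<F$ and put
\[
c=-\lambda/F,\qquad\beta=\arccos(-c),\qquad u(\theta)=F\cos\theta-\lambda=F(\cos\theta+c).
\]
For $0\le\alpha<\beta$, the fold with parameters $(\lambda,F,\alpha)$ solves $2\theta''=-F\sin\theta$ and $\kappa^2=u(\theta)$, so that $2\kappa+Fy$ is constant along it. It is symmetric about the vertical line through its midpoint, which we call its \emph{tip}. Its curvature at both ends is $k=\sqrt{u(\alpha)}$. Define
\[
P(\lambda,F,\alpha)=4\int_{-\beta}^\beta\sqrt u\dd\theta+2\int_{-\alpha}^\alpha\sqrt u\dd\theta .
\]
This function is smooth, as the substitution $\sin\frac\theta2=\sin\frac\beta2\sin\psi$ shows. The fold has length $\ell=-P_\lambda$, its end points have horizontal displacement $w=P_F$, and its energy is $\E=P/2=Fw-\lambda\ell$. Explicitly,
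\begin{equation}\label{eq wl}
w=\frac{2(2I+J)}{\sqrt F},\qquad\ell=\frac{2(2T+S)}{\sqrt F},
\end{equation}
where
\[
J(c,\alpha)=\int_0^\alpha\frac{\cos\theta\dd\theta}{\sqrt{\cos\theta+c}},\qquad S(c,\alpha)=\int_0^\alpha\frac{\dd\theta}{\sqrt{\cos\theta+c}},\qquad I(c)=J(c,\beta),\qquad T(c)=S(c,\beta).
\]
In terms of the complete elliptic integrals with parameter $(1+c)/2$, we have $I=\sqrt2(2\mathrm E-\mathrm K)$ and $T=\sqrt2\,\mathrm K$. Thus $T$ increases, and $I$ decreases and tends to $-\infty$ as $c\to1$. The only numerical input of our proofs is the following table, rounded to three decimals.
\begin{equation}\label{eq table}
\begin{array}{c|cccccc}
c&0&0.08&0.1&0.2&0.25&0.5\\\hline
I&1.198&1.090&1.062&0.915&0.837&0.376\\
T&2.622&2.672&2.685&2.757&2.797&3.050
\end{array}
\end{equation}
For $c>0$, the substitution $z=-\cos\theta$ on $[\pi/2,\beta]$ gives
\begin{equation}\label{eq JS}
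J(c,\tfrac\pi2)=I+\tfrac43c^{3/2}\zeta_1,\qquad S(c,\tfrac\pi2)=T-2c^{1/2}\zeta_2,\qquad1\le\zeta_1,\zeta_2\le(1-c^2)^{-1/2}.
\end{equation}

The second derivatives of $P$ can be expressed through the first ones.

\begin{lemma}\label{lem identities}
Let $\sigma=w-2k^{-1}\sin\alpha$ and $D=P_{\lambda F}^2-P_{\lambda\lambda}P_{FF}$. Then
\begin{align}
F(1-c^2)P_{FF}&=\tfrac12(c\ell-w)+c^2\sigma,\label{eq PFF}\\
F(1-c^2)P_{\lambda F}&=\tfrac12(\ell-cw)+c\sigma,\label{eq PlF}\\
F^2(1-c^2)D&=\tfrac14(\ell^2-w^2)+\tfrac12\sigma(w+c\ell).\label{eq D}
\end{align}
\end{lemma}

\begin{proof}
Since $P$ is homogeneous of degree $1/2$ in $(\lambda,F)$,
\begin{equation}\label{eq euler}
\lambda P_{\lambda\lambda}+FP_{\lambda F}=\ell/2,\qquad\lambda P_{\lambda F}+FP_{FF}=-w/2 .
\end{equation}
For smooth $g$, integration by parts gives
\[
(\partial_\lambda^2-\partial_F^2)\int_{-\alpha}^\alpha g(u)\dd\theta=\int_{-\alpha}^\alpha g''(u)\sin^2\theta\dd\theta=\frac1F\,\partial_F\!\int_{-\alpha}^\alpha g(u)\dd\theta-\frac2F\,g'(u(\alpha))\sin\alpha .
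\]
We apply this to $g(u)=2\sqrt u$ and, with $\pi$ in place of $\alpha$, to smooth approximations of $4\sqrt{u_+}$. Adding the results yields $P_{\lambda\lambda}-P_{FF}=\sigma/F$. Together with \eqref{eq euler} this is a linear system for the three second derivatives, and solving it gives the claim.
\end{proof}

We call a fold \emph{inscribed} if $0<\alpha\le\pi/2$ and $w=2\sin\alpha$. We place it with its ends at $(\mp\sin\alpha,-\cos\alpha)$, where it is tangent to $\partial B$. Its tip is then the point $(0,H)$ with
\begin{equation}\label{eq H}
H=-\cos\alpha+\frac{2\big(k+\sqrt{F-\lambda}\big)}F .
\end{equation}
Along any smooth family of inscribed folds, differentiating $P_F=2\sin\alpha$, $\ell=-P_\lambda$ and $\E=P-2F\sin\alpha+\lambda\ell$ gives
\begin{gather}
P_{\lambda F}\dot\lambda+P_{FF}\dot F=2(1-k^{-1})\cos\alpha\;\dot\alpha,\qquad\dot\ell=-P_{\lambda\lambda}\dot\lambda-P_{\lambda F}\dot F+2k^{-1}\dot\alpha,\label{eq tangent}\\
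\dot\E=\lambda\dot\ell+(4k-2F\cos\alpha)\dot\alpha,\qquad\text{where }F\cos\alpha=k^2+\lambda.\label{eq dE}
\end{gather}

\begin{lemma}\label{lem signs}
\begin{enumerate}
\item An inscribed fold with $k\ge1$ has $D>0$. If also $c\le1/4$, then $P_{FF}<0$.
\item Consider a family of inscribed folds, parametrised by $c$, in which $\alpha$ is constant or $k\equiv1$. Then, with $\varrho=2F^2/w>0$,
\[
\dot\lambda=\varrho P_{FF},\qquad\dot F=-\varrho P_{\lambda F},\qquad\dot\ell-2\dot\alpha=\varrho D .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf First claim.} We have $0\le\sigma<w<\ell$ and $w+c\ell=\E/F>0$, so $D>0$ by \eqref{eq D}. If $c\le0$, the right-hand side of \eqref{eq PFF} is at most $\frac w2(2c^2-|c|-1)<0$. Let $0<c\le1/4$. The weighted means $J/S$ and $I/T$ of $\cos\theta$ satisfy $J/S\ge I/T$, so $\ell/w\le T/I<3.35$. The right-hand side of \eqref{eq PFF} is therefore less than $w\big(\frac{3.35}8-\frac12+\frac1{16}\big)<0$.

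{\bf Second claim.} By \eqref{eq tangent}, $(\dot\lambda,\dot F)$ is a multiple of $(P_{FF},-P_{\lambda F})$. The factor is determined by $\dot c=1$ and \eqref{eq euler}. The last formula follows from \eqref{eq tangent}.
\end{proof}

\subsection{Closing the Fold}\label{sec branch}
For $c>0$ and $2I+J(c,\frac\pi2)>0$, the inscribed fold with $\alpha=\pi/2$ has
\[
\sqrt F=2I(c)+J(c,\tfrac\pi2),\qquad k^2=-\lambda=cF=:\mu(c).
\]
Here $F$ is strictly decreasing in $c$. By \eqref{eq table} and \eqref{eq JS},
\begin{equation}\label{eq Fvalues}
\sqrt F<3.31\ \text{ at }c=0.08,\qquad\sqrt F>3.18\ \text{ at }c=0.1,\qquad\sqrt F<2.87\ \text{ at }c=0.2 .
\end{equation}
Thus $\mu(0.08)<1<\mu(0.1)$. By Lemma \ref{lem signs}, $\mu'>0$ wherever $\mu\ge1$ and $c\le1/4$. Hence $\mu-1$ has exactly one zero $c_1$ in $(0,1/4]$, and $0.08<c_1<0.1$. Beyond $c_1$, $\mu$ increases as long as $P_{FF}<0$. Since $I\to-\infty$, this cannot continue, and $P_{FF}$ has a first zero $c_3>1/4$.

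We now define closed curves $\gamma_c$ of turning number one for $-1<c\le c_3$.

{\bf The range $-1<c\le c_1$.} By \eqref{eq wl}, a fold with $k=1$ satisfies $w=2\sin\alpha$ if and only if
\begin{equation}\label{eq alpha}
\frac{\sin\alpha}{\sqrt{\cos\alpha+c}}-J(c,\alpha)=2I(c),\qquad F=\frac1{\cos\alpha+c}.
\end{equation}
The left-hand side of the first equation has $\alpha$-derivative $\frac12\sin^2\alpha\,(\cos\alpha+c)^{-3/2}$ and increases from $0$ to $\infty$ on $(0,\beta)$. So for $c\le1/4$ there is a unique solution $\alpha(c)$, which is smooth in $c$. Comparing both sides at $\pi/2$ when $c>0$, we see that $\alpha(c)\le\pi/2$ if and only if $c\le c_1$. For these $c$, let $\gamma_c$ consist of this fold and the arc of $\partial B$ on which $\alpha\le\theta\le2\pi-\alpha$.

{\bf The range $c_1\le c\le c_3$.} For $\mu\ge1$ there is a unique $f\in[0,\mu)$ with
\begin{equation}\label{eq arch}
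\int_{-\pi/2}^{\pi/2}\frac{\cos\psi\dd\psi}{\sqrt{\mu-f\cos\psi}}=2,
\end{equation}
because the integral increases from $2/\sqrt\mu$ to $\infty$ with $f$. The convex arc with $\kappa^2=\mu+f\cos\theta$ for $\frac\pi2\le\theta\le\frac{3\pi}2$ then runs from $(1,0)$ to $(-1,0)$. We call it the \emph{arch}. Let $\gamma_c$ consist of the inscribed fold with $\alpha=\pi/2$ and the arch with $\mu=\mu(c)$. At $c=c_1$ we have $f=0$, and the two definitions agree.

Let $\cL(c)$ be the length of $\gamma_c$, let $\lambda(c)$ be the parameter of its fold, and set $G(c)=\W(\gamma_c)-\lambda(c)\cL(c)$. In the two ranges,
\begin{align}
G&=P-2F\sin\alpha+(1-\lambda)(2\pi-2\alpha),\label{eq G1}\\
G&=P+Q-2(F-f),\qquad Q=2\int_{\pi/2}^{3\pi/2}\sqrt{f\cos\theta-\lambda}\dd\theta.\label{eq G2}
\end{align}

\begin{lemma}\label{lem branch}
The functions $\lambda,\cL,G$ are continuous on $(-1,c_3]$ and smooth away from $c_1$. For $c\ne c_1,c_3$,
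\[
\lambda'<0,\qquad\cL'>0,\qquad G'=-\cL\lambda'.
\]
Moreover $\lambda(0)=0$, $\lambda(c_1)=-1$, and $\cL(c)\to2\pi$ as $c\to-1$.
\end{lemma}

\begin{proof}
Regard \eqref{eq G1} and \eqref{eq G2} as functions of independent variables. At the parameters of $\gamma_c$, their derivatives with respect to $F$ and $\alpha$, respectively $F$ and $f$, vanish, and the derivative with respect to $\lambda$ is $-\cL$. Hence $G'=-\cL\lambda'$.

Lemma \ref{lem signs} and the choice of $c_3$ give $\lambda'<0$. For $c<c_1$ the same lemma gives $\cL'=\dot\ell-2\dot\alpha>0$. As $c\to-1$ we have $\alpha<\beta\to0$ and $\ell\le w/\cos\beta\to0$, so $\cL\to2\pi$.

For $c_1<c<c_3$ the fold grows while the arch shrinks. Lemma \ref{lem rates} in the appendix shows that the first effect is the larger one.
\end{proof}

\begin{remark}
If we put $\alpha=-\beta\sin\rho$ with $\pi<\rho<\frac{3\pi}2$ and let $c\to-1$, then \eqref{eq alpha} becomes $\tan\rho=\rho$. This is the equation which determines $\Theta$ in \cite{Woj}.
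\end{remark}

\subsection{Confinement and Embeddedness}
Let $\hat H$ be the height of the arch. Since $2\kappa+fy$ is constant along the arch,
\[
\hat H=\int_0^{\pi/2}\frac{\sin\psi}\kappa\dd\psi=\frac2{\sqrt\mu+\sqrt{\mu-f}},\qquad\psi=\theta-\pi .
\]
This height is strictly decreasing in $\mu$. Indeed, let $\kappa,\tilde\kappa$ belong to $\mu<\tilde\mu$. Then $\tilde\kappa^2-\kappa^2$ is affine in $\cos\psi$ and positive at $\psi=\pi/2$. By \eqref{eq arch}, $(\tilde\kappa^{-1}-\kappa^{-1})\cos\psi$ has integral zero on $(0,\pi/2)$, so it changes sign once, from positive to negative. Multiplying by the increasing function $\tan\psi$ makes the integral negative.

For $c\le c_1$ we have $\sigma=0$, so $F$ decreases by \eqref{eq PlF} and Lemma \ref{lem signs}. Thus $F\ge1/c_1>10$, and since $\lambda\ge-1$,
\[
H\le2\big(1+\sqrt{F+1}\big)/F<1\qquad\text{for }c\le c_1 .
\]
For $\alpha=\pi/2$, the height $H=2(\sqrt c+\sqrt{1+c})/\sqrt F$ is strictly increasing in $c$, and by \eqref{eq Fvalues} it exceeds $1$ for $c\ge1/5$. As $\hat H=1$ at $c_1$, there is a unique $c_2\in(c_1,1/5)$ at which $H=\hat H$. We define
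\[
L_0=\cL(0),\qquad L_1=\cL(c_1),\qquad L_2=\cL(c_2).
\]

\begin{lemma}\label{lem geometry}
Let $c\le c_2$. Apart from their end points, the fold of $\gamma_c$ and, if $c>c_1$, its arch lie in $B$. The curve $\gamma_c$ is simple if $c<c_2$, and the tip is the only double point of $\gamma_{c_2}$. In particular $\gamma_c\in\ol\M_{\cL(c)}$.
\end{lemma}

\begin{proof}
By symmetry we only consider the half of the fold after the tip.

{\bf The fold is simple.} If $c\le0$, then $x$ increases along this half. If $c>0$, then $x$ has one interior local minimum, at the second vertical tangent, with value
\begin{equation}\label{eq neck}
F^{-1/2}\big(2I-J(c,\tfrac\pi2)\big).
\end{equation}
For $c\le1/5$ this is positive by \eqref{eq table} and \eqref{eq JS}. So the half lies in $\{x>0\}$. Its height decreases while $\theta<0$ and increases afterwards. The rising part lies to the right of the lowest point, and at the same heights the falling part is its mirror image. Hence the fold is simple.

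{\bf Confinement.} We have $|H|<1$. Suppose that $|\gamma_c|$ has a local maximum of size at least $1$ at another interior point of the half, and use \eqref{eq locmax}. On the concave part, put $\phi=-\theta$. As $1/|\kappa|$ increases with $\phi$,
\[
x=\int_0^\phi\frac{\cos\psi}{|\kappa|}\dd\psi<\frac{\sin\phi}{|\kappa(\phi)|},
\]
which contradicts $\kappa p\ge1$. On the convex part we have $p\ge1$, and $x>0$ forces $0<\theta<\alpha$. There $\kappa>k\ge1$, and the constancy of $2\kappa+Fy$ gives
\[
(1-p)F\cos\theta=(\kappa-1)^2-(k-1)^2>0,
\]
again a contradiction. At a critical point of $|\gamma_c|$ inside the arch, the constancy of $2\kappa+fy$ gives $p=2/(\kappa+k)\le\hat H<1$.

{\bf The fold lies below the arch.} Let $c_1<c\le c_2$. From the tip to the first vertical tangent, the fold is a concave graph with $|\kappa|\ge k$. The arch is a concave graph with $\kappa\le k$. Both inequalities are strict away from vertical tangents, both graphs are horizontal at $x=0$, and $H\le\hat H$. So the first graph lies strictly below the second, except at the tip when $c=c_2$. Between its two vertical tangents the fold runs underneath the first graph. At the second vertical tangent we have $\kappa=k$, hence $y=0$, and from there to its end point the fold lies in $\{y<0\}$.

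The last claim follows from Lemma \ref{lem repair}. For $c=c_2$ we apply it with $\tilde\gamma=\gamma_c$ and let $c\nearrow c_2$.
\end{proof}

\section{Minimisation up to the First Self-Contact}\label{sec lower}

In this section $\gamma$ is any closed curve in $\ol B$ of length $L>2\pi$ and turning number one. It may cross itself. Define
\[
\beta(\gamma)=\min\Big\{\pi,\ \tfrac12\max_{s\le t}\big(\theta(s)-\theta(t)\big)\Big\},\qquad c(\gamma)=-\cos\beta(\gamma).
\]
We have $\beta(\gamma)>0$, since $L>2\pi$ excludes $\kappa\ge0$.

\begin{lemma}\label{lem lower}
Let $c=c(\gamma)$ and $\bar c=\min\{c,c_3\}$. Then
\begin{equation}\label{eq lower}
\W(\gamma)-\lambda(\bar c)L\ge G(\bar c).
\end{equation}
If equality holds, $c\le c_3$ and $L=\cL(c)$, then $\gamma$ is congruent to $\gamma_c$.
\end{lemma}

The proof starts from the inequality $\kappa^2+u\ge2\sqrt u\,|\kappa|$. This device comes from the theory of phase transitions and was used for elasticae in \cite{Miura}.

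\subsection{Deep Folds}

\begin{proof}[Proof of Lemma \ref{lem lower} for $c\ge0$]
{\bf Set-up.} This step is valid for every $c$. If $c\le c_3$, let $\lambda,F,\alpha$ and, where it is defined, $f$ be the parameters of $\gamma_c$. If $c>c_3$, take $\lambda,\alpha,f$ from $\gamma_{c_3}$ and put $F=-\lambda/c$. In both cases $u=F\cos\theta-\lambda$ is non-negative on $[-\beta,\beta]$, where $\beta=\beta(\gamma)$.

Choose $s_1<s_2$ with $\theta(s_1)-\theta(s_2)=2\beta$ and with $s_2-s_1$ minimal. Then $s_2<s_1+L$. After a rotation, $\theta(s_1)=\beta$ and $\theta(s_2)=-\beta$. Let $s_0$ be the last time before $s_1$ at which $\theta=-\alpha$, and let $s_3$ be the first time after $s_2$ at which $\theta=\alpha$. Then $s_3<s_0+L$.

If $\beta<\pi$, the definition of $\beta$ gives $|\theta|\le\beta$ on $[s_0,s_3]$. If $\beta=\pi$, then $u\ge0$ everywhere, and we extend $P$ by continuity. In either case $u(\theta)\ge0$ on $[s_0,s_3]$, so
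\begin{equation}\label{eq foldbound}
\int_{s_0}^{s_3}(\kappa^2-\lambda)\dd s\ge\int_{s_0}^{s_3}\big(2\sqrt u\,|\kappa|-Fx'\big)\dd s\ge P(\lambda,F,\alpha)-F\big(x(s_3)-x(s_0)\big).
\end{equation}
Equality forces this arc to be the fold, possibly with straight segments inserted where $\theta=\pm\beta$.

{\bf The case $0\le c\le c_1$.} Here $-1\le\lambda\le0$. By \eqref{eq pq},
\begin{equation}\label{eq wall}
\kappa^2-\lambda+(1+\lambda)q'-(1-\lambda)\kappa=(\kappa-1)^2+(1+\lambda)(1-p)\kappa .
\end{equation}
Since $0\le(1+\lambda)(1-p)\le2$, the right-hand side is non-negative, and it vanishes only if $\kappa=1$. We integrate over $[s_3,s_0+L]$ and add \eqref{eq foldbound}. This gives
\begin{align*}
\W(\gamma)-\lambda L\ge{}&P+(1-\lambda)(2\pi-2\alpha)\\
&+\gamma(s_3)\cdot\big((1+\lambda)e(\alpha)-Fe(0)\big)-\gamma(s_0)\cdot\big((1+\lambda)e(-\alpha)-Fe(0)\big).
\end{align*}
As $1+\lambda=F\cos\alpha$, both vectors in brackets have length $F\sin\alpha$. Now \eqref{eq lower} follows from $|\gamma|\le1$ and \eqref{eq G1}. If equality holds, $\gamma$ is $\gamma_c$ with straight segments inserted, and $L=\cL(c)$ excludes these.

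We note that the same argument works for $c<0$ if $\kappa\ge0$ on $[s_3,s_0+L]$.

{\bf The case $c_1<c\le c_3$.} Here $\alpha=\pi/2$ and $0\le f<-\lambda\le F$. On $[s_3,s_0+L]$ we argue as in \eqref{eq foldbound}, with the positive function $f\cos\theta-\lambda$ in place of $u$. Adding the two estimates gives
\begin{equation}\label{eq slab}
\W(\gamma)-\lambda L\ge P+Q-(F-f)\big(x(s_3)-x(s_0)\big)\ge P+Q-2(F-f).
\end{equation}
The right-hand side is $G(c)$, and the equality case is as before.

{\bf The case $c>c_3$.} Estimate \eqref{eq slab} still holds. With $\mu=-\lambda$ fixed and $F=\mu/c$, it suffices to show that $P-2F$ increases with $c$. Since $F$ decreases and $\partial_F(P-2F)=w-2$, we need $w<2$ for $c_3<c<1$. By \eqref{eq PFF},
\[
c(1-c^2)\frac{\mathrm dw}{\mathrm dc}=\big(\tfrac12-c^2\big)(w-2)-g(c),\qquad g(c)=\tfrac12c\ell-1+2c^2\big(1-\mu^{-1/2}\big).
\]
At $c_3$ we have $w=2$ and $P_{FF}=0$, so $g(c_3)=0$. The length $\ell=2\sqrt{c/\mu}\,(2T+S)$ increases with $c$, because $T$ and $\sqrt c\,S(c,\frac\pi2)$ do. Hence $g>0$ for $c>c_3$, and the linear differential equation gives $w<2$.
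\end{proof}

\subsection{Shallow Folds}
If $c<0$, then $\lambda>0$, and \eqref{eq wall} may be negative where $\kappa<0$. Further backward turns of the tangent could then be profitable. To exclude this we replace the constant force $Fe(0)$ by one which travels around a convex body adapted to $\gamma$.

\begin{proof}[Proof of Lemma \ref{lem lower} for $c<0$]
Let $\lambda=\lambda(c)>0$ and let $F$ be the parameter of $\gamma_c$, so that $\lambda=F\cos\beta$ and $F>1+\lambda$.

{\bf A convex body.} For $0<b-a<\pi$ let
\[
N(a,b)=\frac\lambda{\cos\frac{b-a}2}\;e\Big(\frac{a+b}2\Big).
\]
This is the intersection of the tangents to $\partial B_\lambda(0)$ at $\lambda e(a)$ and $\lambda e(b)$, and $N(a,b)\cdot e(\phi)\ge\lambda$ for $\phi\in[a,b]$. Call $[a,b]$ a \emph{descent} if $a<b$ and there are times $s<t$ with $\theta(s)=b$ and $\theta(t)=a$. Descents satisfy $b-a\le2\beta<\pi$ and $t-s<L$.

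Let $\K$ be the convex hull of $\ol{B_{1+\lambda}(0)}$ and the points $N(a,b)$ for all descents. It is compact and contained in $\ol{B_F(0)}$. Let $h$ be its support function. We will use the following fact twice:
\begin{equation}\label{eq interior}
[a,b]\subsetneq[a',b'],\quad b'-a'<\pi,\quad N(a',b')\in\K\qquad\Longrightarrow\qquad N(a,b)\in\operatorname{int}\K .
\end{equation}
Indeed, $N(a,b')$ lies on the segment from $N(a',b')$ to $\lambda e(b')$, and $N(a,b)$ lies on the segment from $N(a,b')$ to $\lambda e(a)$. Both segments end in the interior of $\K$, and at least one of the two steps is non-trivial.

Parametrise $\partial(\K+\ol B)$ counterclockwise, with constant speed and period $1$, as $n_*(\tau)+e(\Phi(\tau))$. Here $n_*(\tau)\in\partial\K$, and $e(\Phi(\tau))$ is an outer normal at that point. Both functions are Lipschitz, $\Phi$ is non-decreasing, and $n_*'$ is a non-negative multiple of $e'(\Phi)$. Write $n_*(\tau)=N(a(\tau),b(\tau))$ with $a(\tau)<\Phi(\tau)<b(\tau)$. Differentiating $n_*\cdot e(a)=\lambda=n_*\cdot e(b)$ shows that $a$ and $b$ are non-decreasing.

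{\bf The force.} Let $r(\tau)$ be the last time at which $\theta=a(\tau)$, and let $t(\tau)$ be the first later time at which $\theta=\Phi(\tau)$. Both are non-decreasing in $\tau$, and $t(\tau+1)=t(\tau)+L$. We claim that
\begin{equation}\label{eq beforeafter}
\theta\ge a(\tau)\ \text{ after }t(\tau),\qquad\theta\le b(\tau)\ \text{ before }t(\tau).
\end{equation}
The first inequality is clear, and so is the second on $[r(\tau),t(\tau)]$. If $\theta$ exceeded $b(\tau)$ before $r(\tau)$, some descent would strictly contain $[a(\tau),b(\tau)]$. By \eqref{eq interior} this contradicts $n_*(\tau)\in\partial\K$.

Now set
\[
\tau(s)=\sup\{\tau\mid t(\tau)\le s\},\qquad n(s)=n_*(\tau(s)),\qquad\phi(s)=\Phi(\tau(s)).
\]
Letting $\tau$ tend to $\tau(s)$ from both sides in \eqref{eq beforeafter} gives
\begin{equation}\label{eq between}
a(\tau(s))\le\theta(s)\le b(\tau(s)).
\end{equation}
Hence $v:=n\cdot\gamma'-\lambda\ge0$. The function $n$ is $L$-periodic and moves monotonically once around $\partial\K$. By $|\gamma|\le1$ and Cauchy's formula for the perimeter,
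\begin{equation}\label{eq perimeter}
\int_0^Ln\cdot\gamma'\dd s=-\int\gamma\cdot\mathrm dn\le\int_0^{2\pi}h\dd\phi .
\end{equation}

Let $Z$ be the closure of the range of $t(\cdot)$. On $Z$ we have $\phi=\theta$, and so $v=h(\phi)-\lambda$. On each complementary interval $\tau(s)$ is constant, and $\theta$ equals $\phi$ at both end points. The integrals of $\kappa$ and of $\sqrt v\,\kappa$ over such an interval therefore vanish. Thus $\phi$ is absolutely continuous with $\phi'=\kappa1_Z$, and
\begin{equation}\label{eq signed}
\int_0^L\sqrt v\,\kappa\dd s=\int_0^{2\pi}\sqrt{h-\lambda}\dd\phi .
\end{equation}
We have $\kappa^2+v=(|\kappa|-\sqrt v)^2+2\sqrt v\,\kappa+4\sqrt v\,\kappa^-$. With \eqref{eq perimeter} and \eqref{eq signed} this yields
\begin{equation}\label{eq master}
\W(\gamma)-\lambda L\ge2\pi(1-\lambda)+\int_0^L\Big[(|\kappa|-\sqrt v)^2+4\sqrt v\,\kappa^-\Big]\dd s-\int_0^{2\pi}\big(\sqrt{h-\lambda}-1\big)^2\dd\phi .
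\end{equation}

{\bf The corners of $\K$.} Let $N_j$ be the extreme points of $\K$ with $|N_j|>1+\lambda$. Each has the form $N(a_j,b_j)$ for a descent which takes place on a time interval $A_j$. Since $N(-\beta,\beta)$ has norm $F$, it is one of them. We call it $N_1$ and take $A_1=[s_1,s_2]$.

For $s\in A_j$, \eqref{eq between} at the end points of $A_j$ and monotonicity give $[a_j,b_j]\subset[a(\tau(s)),b(\tau(s))]$. By \eqref{eq interior} the two intervals are equal, so $n\equiv N_j$ on $A_j$. The intervals $A_j$ are therefore disjoint modulo $L$. There are finitely many of them, since $b_j-a_j$ is bounded below. With $v_j(\phi)=(N_j\cdot e(\phi)-\lambda)_+$ we obtain
\[
\int_{A_j}\sqrt v\,\kappa^-\dd s\ge\int_0^{2\pi}\sqrt{v_j}\dd\phi .
\]
Also $h-\lambda=\max\{1,\max_jv_j\}$, so $(\sqrt{h-\lambda}-1)^2\le\sum_j(\sqrt{v_j}-1)_+^2$. Hence \eqref{eq master} implies
\begin{equation}\label{eq sum}
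\W(\gamma)-\lambda L\ge2\pi(1-\lambda)+\sum_j\Gamma(|N_j|),\qquad\Gamma(|N_j|):=\int_0^{2\pi}\Big[4\sqrt{v_j}-\big(\sqrt{v_j}-1\big)_+^2\Big]\dd\phi .
\end{equation}

{\bf Every corner costs energy.} For $\tilde F\ge1+\lambda$ define $\tilde\alpha\in[0,\pi/2)$ by $\tilde F\cos\tilde\alpha=1+\lambda$. Expanding the square in \eqref{eq sum} gives
\[
\Gamma(\tilde F)=P(\lambda,\tilde F,\tilde\alpha)-2\tilde F\sin\tilde\alpha-2(1-\lambda)\tilde\alpha,\qquad\Gamma'(\tilde F)=w(\lambda,\tilde F,\tilde\alpha)-2\sin\tilde\alpha .
\]
Both expressions are positive at $\tilde F=1+\lambda$. A zero of $\Gamma'$ is an inscribed fold with $k=1$ and parameter $\lambda>0$. It is thus the fold of some $\gamma_{\tilde c}$ with $\lambda(\tilde c)=\lambda$, and Lemma \ref{lem branch} gives $\tilde c=c$ and $\tilde F=F$. So $\Gamma>0$ on $[1+\lambda,F]$. Since $2\pi(1-\lambda)+\Gamma(F)=G(c)$ by \eqref{eq G1}, estimate \eqref{eq lower} follows from \eqref{eq sum}.

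If equality holds, $N_1$ is the only corner, $|\kappa|=\sqrt v$, and $\sqrt v\,\kappa^-=0$ outside $A_1$. So $\kappa\ge0$ outside $[s_1,s_2]$, and the argument for $0\le c\le c_1$ identifies $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exact}]
Let $2\pi<L\le L_2$. By Lemma \ref{lem branch} there is a unique $c_L\in(-1,c_2]$ with $\cL(c_L)=L$. The function $\Lambda(c)=G(c)+\lambda(c)L$ satisfies $\Lambda'=\lambda'\,(L-\cL)$. It therefore has a strict global minimum on $(-1,c_3]$ at $c_L$, with value $\W(\gamma_{c_L})$. For every $\gamma\in\ol\M_L$, Lemma \ref{lem lower} gives
\[
\W(\gamma)\ge\Lambda\big(\min\{c(\gamma),c_3\}\big)\ge\W(\gamma_{c_L}).
\]
The curve $\gamma_{c_L}$ is admissible by Lemma \ref{lem geometry}, so it is a minimiser.

If equality holds, then $c(\gamma)=c_L$, and $\gamma$ is congruent to $\gamma_{c_L}$. As $\gamma_{c_L}$ contains two antipodal points of $\partial B$ and has an axis of symmetry, the congruence can be taken to be a rotation about the origin. This proves (1), and (2) and (3) follow from Lemma \ref{lem geometry}. Finally, $\frac{\mathrm d}{\mathrm dc}\W(\gamma_c)=\lambda\cL'$. So $m'(L)=\lambda(c_L)$, which is continuous and strictly decreasing in $L$. This proves (4).
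\end{proof}

\section{Unfolding and Contact with the Boundary}\label{sec unfold}

A motion which increases all distances reduces the curvature pointwise. We need a version of this statement which also keeps track of signs.

\begin{lemma}\label{lem expand}
Let $\gamma$ be a smooth simple closed curve of length $L$, and let $0<t<\int_0^L\kappa^-\dd s$. Then there is a measurable function $\chi$ with values in $[0,1]$ such that $\int_0^L(1-\chi)|\kappa|\dd s=2t$ and $\chi\kappa$ is the curvature of a simple closed curve of length $L$.
\end{lemma}

\begin{proof}
For large $n$, the polygon with vertices $\gamma(iL/n)$ is simple. Its edges have length $L/n+O(n^{-3})$, and its exterior angles are $\phi_i=\kappa(iL/n)L/n+O(n^{-2})$.

Move it as in Theorem \ref{thm CDR}. The distance between the two neighbours of a vertex does not decrease, so $|\phi_i|$ does not increase. By continuity, no angle changes sign. The sum of the negative parts tends to $0$ during the motion, and we stop when it has decreased by $t$. The sum of all angles remains $2\pi$. So the new angles are $\chi_i\phi_i$ with $0\le\chi_i\le1$ and $\sum_i(1-\chi_i)|\phi_i|=2t$.

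Along a subsequence, the step functions with values $\chi_i$ converge weakly-$*$ to some $\chi$. After rigid motions, the new polygons and their tangent angles converge uniformly to those of a closed curve $\tilde\gamma$ with curvature $\chi\kappa$. In the limit, $|\tilde\gamma(s)-\tilde\gamma(s')|\ge|\gamma(s)-\gamma(s')|$ for all $s,s'$, so $\tilde\gamma$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unfold}]
If $\kappa\ge0$, then $\gamma$ is convex and simple, and so all nearby curves are simple. By Theorem \ref{thm closed}, $\gamma$ is not a critical point, and the claim follows.

Otherwise, fix $0<t<\int\kappa^-\dd s$ and let $\gamma_j\to\gamma$ in $W^{2,2}$ with $\gamma_j\in\M_L^{\R^2}$. For large $j$, Lemma \ref{lem expand} gives simple curves $\tilde\gamma_j$ with curvature $\chi_j\kappa_j$. We give them the same initial point and tangent as $\gamma_j$. Put $\Delta_j=\int(1-\chi_j)\kappa_j^2\dd s$. Then
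\[
\W(\tilde\gamma_j)\le\W(\gamma_j)-\Delta_j,\qquad\|\chi_j\kappa_j-\kappa_j\|_{L^2}^2\le\Delta_j,
\]
and for every $R>0$,
\[
\frac{4t^2}L\le\Delta_j\le2tR+\int_{\{|\kappa_j|>R\}}\kappa_j^2\dd s .
\]
The lower bound is the Cauchy--Schwarz inequality. The functions $\kappa_j^2$ are equi-integrable, so $\Delta_j$ is small, uniformly in $j$, when $t$ is small. For small $t$ and then large $j$, the curve $\tilde\gamma_j$ is thus as close to $\gamma$ as we like and has smaller energy. It remains to mollify it and rescale it to length $L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor wall}]
If a minimiser lies in $\Omega$, so do all nearby curves, and by Theorem \ref{thm unfold} it is a circle. No circle of length at least $2\pi$ lies in $B$. Now let $2\pi\le L'<L$, and shrink a minimiser of length $L$ by the factor $L'/L$. The result has energy $Lm(L)/L'$ and lies in $B$, so it is not a minimiser. Hence $L'm(L')<Lm(L)$.
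\end{proof}

\section{Self-Contact of Long Minimisers}\label{sec contact}

Throughout this section, $\gamma\in\ol\M_L$ is a \emph{simple} minimiser and $L>2\pi$. We will show that $\gamma$ is one of the curves $\gamma_c$ with $c<c_2$.

Let $\Sigma=\{s\mid|\gamma(s)|=1\}$, and call the components of its complement \emph{free arcs}. The set $\gamma(\Sigma)$ is not contained in an open half-circle, since otherwise a translation would move $\gamma$ into $B$, contrary to Corollary \ref{cor wall}.

As $\gamma$ is simple, it visits the points of $\gamma(\Sigma)$ counterclockwise and in cyclic order. Each free arc cuts off an arc of $\partial B$ of some length $2\alpha\in(0,\pi]$, and the two enclose a \emph{pocket}. Different pockets are disjoint. Replacing the free arc by the boundary arc gives another simple curve, so the tangent turns by $2\alpha$ along the free arc. After a rotation, the free arc runs from $(-\sin\alpha,-\cos\alpha)$ to $(\sin\alpha,-\cos\alpha)$, and $\theta$ goes from $-\alpha$ to $\alpha$.

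\begin{lemma}\label{lem structure}
The curvature of $\gamma$ is continuous and equals a constant $k\ge1$ on $\Sigma$. There is $\lambda\in\R$ such that each free arc, rotated as above, satisfies $\kappa^2=F\cos\theta-\lambda$ with its own constant $F$. Each free arc is an inscribed fold, or it is convex with $F<0$. The second case occurs only if $k>1$.
\end{lemma}

\begin{proof}
{\bf Euler--Lagrange equation.} Let $X$ be a variation, supported in a free arc, which changes the length to first order. Choose $\lambda$ such that the first variation of $\W-\lambda\cdot\text{length}$,
\[
A(V)=\int_0^L\big[2\kappa\,\nu\cdot V''-(3\kappa^2+\lambda)\gamma'\cdot V'\big]\dd s,
\]
vanishes on $X$. Suppose that $V\cdot\gamma<0$ on $\Sigma$. After adding a multiple of $X$ to $V$, the curve $\gamma+tV$ has length $L+O(t^2)$, and it lies in $\ol B$ for small $t>0$. By Lemma \ref{lem repair}, $A(V)\ge0$. Hence $A(V)=-\int V\cdot\gamma\dd\omega$ for a non-negative measure $\omega$ on $\Sigma$.

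This means that $n=(2\kappa\nu)'+(3\kappa^2+\lambda)\gamma'$ satisfies $\mathrm dn=-\gamma\dd\omega$. So $n$ has bounded variation and is constant on each free arc. It follows that $\kappa$ is continuous, then that it is Lipschitz, and that
\[
n=2\kappa'\nu+(\kappa^2+\lambda)\gamma' .
\]
Since $\mathrm dn$ is radial, $2\kappa-\gamma\times n$ is constant. On $\Sigma$ we have $\gamma=-\nu$, so this constant equals $2\kappa-\kappa^2-\lambda$ there. Also $\kappa\ge1$ on $\Sigma$ by \eqref{eq locmax}. Thus $\kappa$ has a single value $k\ge1$ on $\Sigma$.

{\bf Free arcs.} The quantity $\gamma\times n$ has the same value at both ends of a free arc. So $n$ is parallel to the chord, $n=Fe(0)$ with $F\in\R$. Therefore $2\theta''=-F\sin\theta$ and $\kappa^2=F\cos\theta-\lambda$.

If $\kappa>0$ along the arc, then the length of the chord gives $\int_{-\alpha}^\alpha(\kappa^{-1}-1)\cos\theta\dd\theta=0$. For $F\ge0$ we would have $\kappa\ge k\ge1$, hence $\kappa\equiv1$, and the arc would not be free. So $F<0$. Then $\kappa<k$ inside the arc, which forces $k>1$.

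Otherwise $\theta$ is an oscillating solution of the pendulum equation which passes through $0$. Then $|\lambda|<F$, and the arc is an inscribed fold, possibly with additional full periods.

{\bf No additional periods.} We use a cut-and-paste argument in the spirit of \cite{MY}. With an additional period, the arc contains zeros $s'<s''$ of $\kappa$ which are one period apart. The function $\theta$ is even about both. For small $\eps>0$, replace $\theta(s)$ by $\theta(s+2\eps)$ on $[s'-\eps,s''-\eps]$. The new angle is continuous, and one full period has been exchanged for another. So we obtain a simple closed curve in $\ol B$ with the same length and energy. It is a simple minimiser with discontinuous curvature, which contradicts the first step.
\end{proof}

If $k>1$, the points of $\Sigma$ are isolated by \eqref{eq pq}. There are then finitely many free arcs, and their angles $\alpha$ add up to $\pi$.

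\begin{lemma}\label{lem onefold}
Exactly one free arc is a fold.
\end{lemma}

\begin{proof}
There is at least one fold, because $\kappa\ge0$ would give $L\le2\pi$. Assume that there are at least two. By Lemma \ref{lem signs}, $(\ell,\alpha)$ are smooth local coordinates on the inscribed folds near each of them. By \eqref{eq dE}, the gradient of $\E$ in these coordinates is the same for all folds of $\gamma$.

{\bf The case $\lambda\ge0$.} All folds have $c\le0$, so $\partial_\ell^2\E=P_{FF}/D<0$ by Lemma \ref{lem signs}. Keep the angles fixed and change the lengths of two folds by $t$ and $-t$. This lowers the energy by an amount of order $t^2$.

If $k>1$, the new curve lies in $\ol B$ for small $t$, a contradiction. Let $k=1$. At an end of a new fold, with arc length $s$ measured into the fold, $\frac12(|\gamma|^2-1)$ vanishes to first order. By \eqref{eq pq}, its second derivative is $O(t)$ and its third derivative is $-\frac12F\sin\alpha<0$. So the new curve leaves $\ol B$ by at most $O(|t|^3)$, and this contradicts Lemma \ref{lem repair}.

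{\bf The case $\lambda<0$: counting folds.} Now all folds have $c>0$. A simple fold meets its axis only at the tip, so \eqref{eq neck} is positive. By \eqref{eq JS} this implies $I>\frac43c^{3/2}$, and hence $c<1/2$. It also follows that a fold with $H>0$ has the origin in its pocket. So all folds but at most one have $H\le0$.

Consider a fold with $H\le0$. We insert $\sqrt{F-\lambda}\ge\max\{k,\sqrt F\}$ and $k\ge\sqrt F\cos\alpha$ into \eqref{eq H} and obtain
\[
k^2>F\cos\alpha\ge4k,\qquad\sqrt F\ge2+2/\cos\alpha\ge4 .
\]
In particular $k>4$. By \eqref{eq wl},
\[
2\sin\alpha+2\tan\alpha\le\sqrt F\sin\alpha=2I+J\le2.4+\alpha,
\]
which forces $\alpha<\pi/4$. Then $S<1$ and $T<3.1$, so $\ell<3.6$.

The number $k^2+\lambda=F\cos\alpha$ is the same for all free arcs, and we have just seen that it is positive. So every free arc is a fold with $\alpha<\pi/2$. As the angles add up to $\pi$, at least three folds have $H\le0$.

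{\bf The case $\lambda<0$: instability.} Take one of these three folds and put
\[
R=\frac{2(1-k^{-1})\cos^2\alpha}{F\sin\alpha}>0 .
\]
By \eqref{eq PFF} and the bounds $c<1/2$, $\ell<3.6$, $k>4$ and $\cos^2\alpha>1/2$,
\[
F(1-c^2)(P_{FF}-R)=\frac{c\ell}2-\sin\alpha-2(1-k^{-1})\frac{\cos^2\alpha-c^2}{\sin\alpha}<0.9-\sin\alpha-\frac3{8\sin\alpha}<0 .
\]
By \eqref{eq tangent}, we may use $(\dot\lambda,\dot F)$ as coordinates on the tangent space. By \eqref{eq tangent} and \eqref{eq dE}, the Hessian of $\E(\ell,\alpha)$ is then
\[
\dot\ell\,\dot\lambda+\dot\alpha\,\frac{\mathrm d}{\mathrm dt}(4k-2F\cos\alpha)=-\big(P_{\lambda\lambda}\dot\lambda^2+2P_{\lambda F}\dot\lambda\dot F+P_{FF}\dot F^2\big)+\frac{(P_{\lambda F}\dot\lambda+P_{FF}\dot F)^2}R .
\]
This quadratic form has determinant $-D(1-P_{FF}/R)<0$, so it has a negative direction.

The total energy of the three folds thus has a three-dimensional space of negative directions. One of them preserves both $\sum\ell$ and $\sum\alpha$. Move along it, linearly in the variables $(\ell,\alpha)$, and rotate the free arcs about the origin so that they still fit together. The resulting closed curve is simple and has length $L$. It lies in $\ol B$ because $k>1$, and it has smaller energy. This is a contradiction.
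\end{proof}

\begin{proof}[Proof of Theorem \ref{thm contact}]
For $L<L_2$ the minimisers are simple, by Theorem \ref{thm exact} or because they are circles. Conversely, let $\gamma$ be a simple minimiser with $L>2\pi$, and let $c$ be the parameter of its fold. The tip lies in $B$, so $H<1$.

{\bf The case $k=1$.} There are no convex free arcs, so $\gamma$ consists of the fold and an arc of $\partial B$. If $c>0$, then $F\cos\alpha+cF=1$, and \eqref{eq H} gives $2+2\sqrt F<F+1$. Hence $F>5$ and $c\le1/F<1/5$. So in any case $c\le1/4$. The fold solves \eqref{eq alpha} with $\alpha\le\pi/2$, and thus $c\le c_1$ and $\gamma=\gamma_c$.

{\bf The case $k>1$.} Since $\alpha\le\pi/2$ for each free arc, there is a convex one. The number $k^2+\lambda=F\cos\alpha$ is non-negative for the fold and non-positive for the convex arc, so it vanishes. Therefore there are exactly two free arcs, both with $\alpha=\pi/2$, and the convex one is the arch with $\mu=k^2$. From $H<1$ we get $c<1/5$, and from $\mu>1$ we get $c>c_1$. So $\gamma=\gamma_c$. The arch separates the disc, and the fold starts below it and does not meet it. Hence $H<\hat H$, that is, $c<c_2$.

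In both cases $L=\cL(c)<L_2$.
\end{proof}

\section{Conclusion}\label{sec conclusion}

For a ring of length $L$ in the unit disc we obtain four regimes.
\begin{enumerate}
\item $L\le2\pi$. The minimisers are circles.
\item $2\pi<L\le L_1$. The minimiser follows the wall along at least half of $\partial B$ and has a single fold. The energy rises to a local maximum at $L_0$ and then falls. At $L_0$ we have $\lambda=0$, and the fold is a piece of Euler's rectangular elastica.
\item $L_1<L<L_2$. The minimiser has left the wall except at two antipodal points. The energy continues to fall, with slope less than $-1$.
\item $L\ge L_2$. Every minimiser touches both the wall and itself.
\end{enumerate}
The quantity which increases throughout $[2\pi,\infty)$ is the scale-invariant energy $L\,m(L)$.

We do not determine the shape of minimisers for $L>L_2$. Since $m(L)\ge L$, the energy must rise again, but we do not know where it starts to do so, or whether $[L_0,L_2]$ lies in the only interval of decrease. The experiments and computations in \cite{Boue,Alben} suggest that further contacts appear and that the mirror symmetry is then lost, on the way to the spirals studied in \cite{Woj,Mug}.

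\appendix
\section{Proofs of Auxiliary Results}

\begin{proof}[Proof of Lemma \ref{lem repair}]
Choose $X\in C_c^\infty(B;\R^2)$, supported near the given sub-arc, whose flow changes the length of $\gamma$ at a non-zero rate. For curves close to $\gamma$ and short times, this rate stays bounded away from zero. Mollify $\tilde\gamma$ with an error smaller than $\eta/2$, keeping it simple, and multiply it by $1-2\eta$. This gives a smooth simple curve in $B$ of length $L+O(\eta)$. The flow of $X$ preserves $B$ and simplicity, and it restores the length in time $O(\eta)$. Finally, $\W$ is Lipschitz near $\gamma$ in $W^{2,2}$.
\end{proof}

\begin{lemma}\label{lem rates}
For $c_1<c<c_3$, the lengths $\ell$ of the fold and $\hat\ell$ of the arch of $\gamma_c$ satisfy
\[
\frac{\mathrm d\ell}{\mathrm d\mu}>0.43,\qquad\frac{\mathrm d\hat\ell}{\mathrm d\mu}>-0.36 .
\]
\end{lemma}

\begin{proof}
{\bf The fold.} Since $0.08<c_1<0.1$, formulas \eqref{eq wl}, \eqref{eq table}, \eqref{eq JS} and \eqref{eq Fvalues} give $F<11$ and $\ell>2(3\cdot2.67-0.64)/3.31>4.4$ at $c_1$. Both bounds persist, because $F$ decreases and $\ell$ increases. By Lemmas \ref{lem identities} and \ref{lem signs}, with $w=2$, $\sigma\ge0$ and $\mu\ge1$,
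\[
\frac{\mathrm d\ell}{\mathrm d\mu}=\frac D{|P_{FF}|}\ge\frac{\ell^2-4}{2(2F-\mu\ell)}>\frac{4.4^2-4}{2(22-4.4)}>0.43 .
\]

{\bf The arch.} All integrals are over $|\psi|<\pi/2$, and $\kappa^2=\mu-f\cos\psi$. Differentiating \eqref{eq arch} in $\mu$ gives $\int\kappa^{-3}(1-f'\cos\psi)\cos\psi\dd\psi=0$. Hence, with $z=1-\cos\psi$,
\[
-\frac{\mathrm d\hat\ell}{\mathrm d\mu}=\frac12\int\frac{1-f'\cos\psi}{\kappa^3}\dd\psi=\frac12\min_{t\in\R}\int\frac{(1-t\cos\psi)^2}{\kappa^3}\dd\psi\le\frac12\int\frac{z^2}{\kappa^3}\dd\psi .
\]
Write
\[
z^2(\kappa^{-3}-1)=\big[(\kappa^{-1}-1)\cos\psi\big]\cdot\frac{z^2(\kappa^{-2}+\kappa^{-1}+1)}{1-z}.
\]
The first factor has integral zero by \eqref{eq arch}, and it changes sign once, from positive to negative, as $z$ increases. The second factor increases with $z$, because $z/\kappa^2=z/(\mu-f+fz)$ does. So the product has non-positive integral, and
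\[
-\frac{\mathrm d\hat\ell}{\mathrm d\mu}\le\frac12\int z^2\dd\psi=\frac{3\pi}4-2<0.36 .\qedhere
\]
\end{proof}

\end{document}
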